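\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}

\title{Real Roots of Cluster Categories and Reachability for Double Bruhat Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an acyclic quiver, the non-initial cluster variables correspond to the real Schur roots, which are the charges of the rigid stable objects in Donaldson-Thomas theory.

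In this paper we construct the analogues of these roots for every quiver with a rigid Jacobi-finite potential, and in particular for every seed of a double Bruhat cell of symmetric Kac-Moody type. Every indecomposable rigid object, whether or not it can be reached by mutations, has a sign-coherent root which mutates tropically. A positive root is the charge of a rigid stable module with Donaldson-Thomas invariant $1$, and it satisfies a family of quadratic inequalities of Tits type. We deduce a numerical criterion for the additive reachability conjecture, and we prove the conjecture for an infinite family of Kac-Moody double Bruhat cells.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} attached Donaldson-Thomas invariants to a quiver with potential and a stability parameter, and assembled them into a single transformation. Goncharov and Shen \cite{GS} conjectured that on a double Bruhat cell this transformation is a sequence of mutations, closely related to the twist map. Weng \cite{W} proved this for $\GL_n$, and Shen and Weng \cite{SW} treated all symmetrizable Kac-Moody groups.

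In terms of the cluster category, these theorems say that the shift $T[1]$ of the initial cluster-tilting object $T$ is \textit{reachable}, that is, obtained from $T$ by mutations. The \textit{additive reachability conjecture} \cite[Conjecture 2.9]{BFL} predicts that in this case every cluster-tilting object is reachable, so that every rigid object corresponds to a cluster monomial. For modules over preprojective algebras the problem goes back to Geiss, Leclerc, and Schr\"oer \cite{GLS} and to Buan, Iyama, Reiten, and Scott \cite{BIRS}. The conjecture is known for acyclic quivers \cite{BMRRT} and for quivers with dense $g$-fans \cite{Dense}; a monoidal version in the acyclic case is due to Sakamoto \cite{Sak}.

In the acyclic case one has a root system at hand. By Caldero and Keller \cite{CK}, the denominator vectors of the non-initial cluster variables are the real Schur roots, and they are also the dimension vectors of the corresponding modules. The last statement fails for general seeds \cite{BMR}. Our purpose is to provide a replacement which holds in every seed and applies to objects not known to be reachable.

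\subsection{Main Result} Let $Q$ be a quiver with vertices $1,\dots,n$ and no loops or 2-cycles. Throughout the paper $W$ is a rigid potential on $Q$ in the sense of \cite{DWZ1}, whose Jacobian algebra $\Lambda$ is finite dimensional over $\mathbb{C}$, and $\C$ is the cluster category. Double Bruhat cells provide such data (Subsection \ref{bruhat}).

For $w\in\mathbb{R}^n$, the \textit{tropical mutation} at $k$ replaces $Q$ by $\mu_kQ$ and the coordinate $w_k$ by
\begin{equation}\label{mut}
w_k'=\max\Big(\sum_{i\rightarrow k}w_i,\ \sum_{k\rightarrow j}w_j\Big)-w_k,
\end{equation}
where the sums run over arrows. A linear function $\theta$ on dimension vectors is called a \textit{weight}. A module is \textit{$\theta$-semistable} if $\theta$ vanishes on it and is nonpositive on its submodules. Each $w$ has its own weight
\[
\theta_w(e):=\sum_{i\rightarrow j}(e_iw_j-w_ie_j),
\]
which lies in $w^\perp$. A weight in $w^\perp$ is \textit{generic} if the only integer vectors it annihilates are proportional to $w$.

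A \textit{fractional cut} $r$ of $Q$ assigns a rational number $r_a\geq 0$ to each arrow $a$, with sum at least $1$ along every oriented cycle. Its \textit{Tits form} is
\[
q_r(w):=\sum_iw_i^2-\sum_{a:i\rightarrow j}(1-2r_a)w_iw_j.
\]
For an acyclic quiver and $r=0$ this is the usual Tits form. Finally, two nonzero rigid objects are \textit{linked} if they are the ends of a finite sequence of nonzero rigid objects in which $\Ext^1$ vanishes between neighbors.

\begin{thm}\label{main} Every indecomposable rigid object $Y$ of $\C$ has a root $w\in\mathbb{Z}^n$ (Definition \ref{root}). Every root $w$ of $Y$ has the following properties.
\begin{enumerate}
\item The vector $w$ is primitive, and either $w\geq 0$ or $w\leq 0$. Its tropical mutation at $k$ is a root of $Y$ with respect to $\mu_kT$.
\item Suppose $w\geq 0$. For every generic $\theta\in w^\perp$ close to $\theta_w$, there is a $\theta$-stable and $\theta_w$-semistable $\Lambda$-module $Z$ of dimension vector $w$ such that every $\theta$-semistable module is a direct sum of copies of $Z$. In particular $\End(Z)=\mathbb{C}$ and $\Ext^1(Z,Z)=0$.
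\item If $w\geq 0$, then $q_r(w)\geq 1$ for every fractional cut $r$.
\item If $w\leq 0$, then $Y$ is linked to a summand of $T$.
\end{enumerate}
If $Y$ corresponds to a cluster variable $y$, one can take $w_i$ to be the exponent of $y$ in the denominator of the initial variable $x_i$, expanded in a cluster containing $y$.
\end{thm}

By part (2), the Donaldson-Thomas invariant of $w$ at $\theta$ is $1$ and those of its higher multiples vanish. Note the transposition in the last sentence of the theorem: we record the exponent of one variable in the denominators of a whole cluster.

Theorem \ref{main} turns reachability into a question about integer vectors. Call a full subquiver of a quiver mutation equivalent to $Q$ a \textit{minor} of $Q$. Call a nonzero integer vector on a quiver \textit{trapped} if it and all its iterated tropical mutations are nonnegative and satisfy $q_r\geq 1$ for all fractional cuts of the corresponding quivers.

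\begin{thm}\label{criterion} If no minor of $Q$ carries a trapped vector, then every cluster-tilting object of $\C$ is reachable.
\end{thm}

We verify this criterion in the following situation. An arrow is \textit{single} if no other arrow has the same endpoints.

\begin{thm}\label{reach} Suppose that in every quiver mutation equivalent to $Q$, any two vertices are joined by $0$, $1$, or at least $4$ arrows, and no two single arrows share a vertex. Then every cluster-tilting object of $\C$ is reachable.
\end{thm}

\begin{cor}\label{cells} Let $G$ be a symmetric Kac-Moody group whose off-diagonal Cartan entries are divisible by an integer $d\geq 4$. Let $(u,v)$ be a pair of Weyl group elements with a double reduced word in which each index occurs at most three times, signs ignored. Then the additive reachability conjecture holds for the double Bruhat cell $G^{u,v}$. For $u=e$, every rigid module in the subcategory $\C_v$ of modules over the preprojective algebra is a summand of a sum of copies of a reachable cluster-tilting object.
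\end{cor}

We do not prove the reachability conjecture in general. Theorems \ref{main} and \ref{criterion} apply to all double Bruhat cells of $\GL_n$, but the hypothesis of Theorem \ref{reach} fails for most of them. Remark \ref{limits} describes where the argument stops.

\subsection{Structure of the Paper} Section 2 collects what we use about cluster categories, double Bruhat cells, and tropical $F$-polynomials. Section 3 contains the proofs. Subsection \ref{existence} constructs the roots from an identity for torsion submodules, and Subsection \ref{module} constructs the module $Z$. Subsection \ref{tits} derives the quadratic inequalities from the Hessian of the potential. Subsection \ref{chains} proves part (4) of Theorem \ref{main} by linear programming. Subsection \ref{descent} proves the statements on reachability.

\subsection{Related Work} The descent on roots follows the pattern of Kac \cite{Kac}, and the weight $\theta_w$ is the one used by Schofield \cite{Sch}. N\'ajera Ch\'avez \cite{NC} realized $c$-vectors by rigid bricks, and Nakanishi and Stella \cite{NS} compared $c$-vectors with denominator vectors in finite type. The functions $\varphi_X$ below are a form of Cao's tropical invariant \cite{Cao}, and we rely on Fei's theorem on tropical $F$-polynomials \cite{Fei}. Quadratic forms attached to cuts appear in the work of Descombes and Pioline on attractor invariants \cite{DP}.

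\section{Preliminaries}

\subsection{Cluster Categories}\label{category}

The category $\C$ is Hom-finite, triangulated, and 2-Calabi-Yau, with a cluster-tilting object $T=\bigoplus T_i$ whose endomorphism algebra is $\Lambda$ \cite{Ami}. Mutation of $T$ corresponds to mutation of $(Q,W)$ \cite{KY}. Rigidity and Jacobi-finiteness are preserved by mutation and by restriction to full subquivers \cite{DWZ1}. Hence everything below applies equally to any reachable cluster-tilting object in place of $T$.

We identify $\Lambda$-modules with nilpotent representations of $(Q,W)$. Inside pairings a module stands for its dimension vector, and $\hom$ and $\ext^1$ denote dimensions. For $X\in\C$ put
\[
M_X:=\Hom(T,X)\quad\quad\text{and}\quad\quad N_X:=\Hom(T,X[1]).
\]
The functor $\Hom(T,-)$ is full. There is a triangle $T^1\rightarrow T^0\rightarrow X\rightarrow T^1[1]$ with $T^0,T^1\in\mathrm{add}\,T$, and the \textit{index} of $X$ is $g(X):=[T^0]-[T^1]\in\mathbb{Z}^n$. We regard indices as weights. With $P^s=M_{T^s}$, the module $M_X$ is the cokernel of $P^1\rightarrow P^0$, and $N_X$ is the kernel of its image under the Nakayama functor. So for each module $L$ there is a natural exact sequence
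\begin{equation}\label{four}
0\rightarrow\Hom(M_X,L)\rightarrow\Hom(P^0,L)\rightarrow\Hom(P^1,L)\rightarrow\Hom(L,N_X)^*\rightarrow 0,
\end{equation}
and the Auslander-Reiten formulas take the form
\begin{equation}\label{AR}
\inprod{g(X)}{L}=\hom(M_X,L)-\hom(L,N_X),\quad\quad \ext^1(L,N_X)\leq\hom(M_X,L).
\end{equation}

The following facts are due to Palu \cite[Sections 2--4]{Pal}; see also \cite[Section 4]{AIR}.

\begin{prop}\label{palu} \begin{enumerate}
\item $\dim\Ext^1_\C(X,Y)=\hom(M_X,N_Y)+\hom(M_Y,N_X)$.
\item The number $\omega(L,L'):=\hom(L,L')-\ext^1(L,L')+\ext^1(L',L)-\hom(L',L)$ depends only on dimension vectors. Thus $\omega(w,-)=\theta_w$. Define a skew-symmetric matrix $B$ by $\inprod{Be}{w}=\omega(w,e)$.
\item For a triangle $X'\rightarrow X\rightarrow X''\rightarrow X'[1]$, let $K=\ker(N_{X'}\rightarrow N_X)$, which is the image of $M_{X''}\rightarrow N_{X'}$. Then $g(X)=g(X')+g(X'')+BK$.
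\item Suppose $\dim\Ext^1_\C(Y,Y^*)=1$, with non-split triangles $Y\rightarrow U\rightarrow Y^*$ and $Y^*\rightarrow U'\rightarrow Y$. Given submodules $A\subset N_Y$ and $A^*\subset N_{Y^*}$, either some submodule of $N_U$ has preimage $A$ and image $A^*$, or some submodule of $N_{U'}$ has preimage $A^*$ and image $A$.
\end{enumerate}
\end{prop}

Every basic rigid object is a summand of a cluster-tilting object $Y_1\oplus\dots\oplus Y_n$, and the indices $g(Y_i)$ form a basis of $\mathbb{Z}^n$ \cite{AIR}, \cite{DK}. Each $Y_j$ has a unique exchange partner $Y_j^*$, and the middle terms $U,U'$ of the two exchange triangles are sums of copies of the $Y_i$ with $i\neq j$ \cite{IY}. We have $\dim\Ext^1_\C(Y_j,Y_j^*)=1$ when the quiver of $\End(\bigoplus Y_i)$ has no loop at $j$. This is always the case here.

\begin{lem}\label{noloops} The quiver of the endomorphism algebra $\Lambda'$ of a cluster-tilting object of $\C$ has no loops.
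\end{lem}
\begin{proof} Let $\Gamma$ be the Ginzburg dg algebra. The object lifts to a two-term silting object of $\mathrm{per}\,\Gamma$ with the same endomorphism algebra \cite{Ami}, \cite{IYa}. So $\Gamma$ is derived Morita equivalent to a non-positive dg algebra with $H^0=\Lambda'$. The zeroth Hochschild homology of a non-positive dg algebra is $H^0/[H^0,H^0]$, and it is a derived Morita invariant. Rigidity of $W$ says that $\Lambda/[\Lambda,\Lambda]$ has dimension $n$, so the same holds for $\Lambda'$. A loop would give a surjection from $\Lambda'$ onto the commutative algebra $\mathbb{C}[\epsilon]/(\epsilon^2)\times\mathbb{C}^{n-1}$, which has dimension $n+1$.
\end{proof}

By \cite[Section 4]{AIR}, the mutation graph of cluster-tilting objects is the support $\tau$-tilting graph of $\Lambda$, so it depends only on $\Lambda$. Under this correspondence, applied to $T[-1]$, the objects containing $T_k$ become the support $\tau$-tilting modules over $\Lambda/\langle e_k\rangle$. This algebra is the Jacobian algebra of the restriction of $(Q,W)$ to $Q\setminus k$.

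\subsection{Double Bruhat Cells}\label{bruhat}

Let $(a_{ij})$ be a symmetric generalized Cartan matrix. A word in the simple reflections has a mutable quiver, with one vertex for each pair of consecutive occurrences of the same letter. The vertices belonging to a letter $i$ form an oriented path of single arrows. A vertex belonging to $i$ and one belonging to $j\neq i$ are joined by $0$ or $|a_{ij}|$ arrows, according to the relative position of the four letters. When the word is a reduced word of $v$, this quiver has a rigid potential whose Jacobian algebra is the stable endomorphism algebra of the standard cluster-tilting object of $\C_v$, and in particular is finite dimensional \cite{BIRS}, \cite{BIRSm}.

The mutable quiver of a double reduced word of $(u,v)$ is mutation equivalent to that of the concatenation of reduced words of $u^{-1}$ and $v$. This follows by changing the sign of the letters one at a time at the end of the word, as in \cite{W} and \cite{SW}. The concatenation need not be reduced. To remedy this, enlarge the Cartan matrix and insert a different new letter between each two neighboring letters, with all new off-diagonal entries equal to $-2$. The new word is reduced, since no Coxeter relation applies to it. Its mutable quiver is unchanged, since each new letter occurs once. So every seed of $G^{u,v}$ carries a rigid Jacobi-finite potential, and $\C$ is taken with respect to this potential.

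\subsection{Stability and Tropicalization}\label{tropical}

For a module $N$ and a real weight $\theta$ define
\[
f_N(\theta):=\max_{A\subset N}\inprod{\theta}{A}.
\]
This is the support function of the \textit{Newton polytope} of $N$, the convex hull of the dimension vectors of its submodules. We recall some standard facts \cite[Section 3]{BKT}. Among the submodules attaining the maximum there is a smallest one $t_\theta N$ and a largest one $\bar t_\theta N$. Each of $t_\theta$ and $\bar t_\theta$ is the torsion radical of a torsion pair. The quotient $s_\theta N:=\bar t_\theta N/t_\theta N$ is $\theta$-semistable. The $\theta$-semistable modules form an abelian subcategory closed under extensions, whose simple objects are the stable modules, and for $L$ in this subcategory
\[
\Hom(t_\theta N,L)=0=\Hom(L,N/\bar t_\theta N).
\]
If $\theta$ is close enough to $\theta_0$, then every submodule of $N$ maximizing $\theta$ also maximizes $\theta_0$.

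\begin{thm}[Fei {\cite[Theorem 3.6]{Fei}}]\label{fei} Let $L$ be a module. Then $\hom(M_X,L)\geq f_L(g(X))$ for all $X\in\C$. For every rational weight $g$, equality holds for some $X$ whose index is a positive multiple of $g$.
\end{thm}

Applying this to a direct sum, we can achieve equality for finitely many modules $L$ at once.

\begin{defn} For $X\in\C$ and $w\in\mathbb{R}^n$ put
\[
\varphi_X(w):=\inprod{g(X)}{w}+f_{N_X}(\theta_w)=\max_{A\subset N_X}\inprod{g(X)+BA}{w}.
\]
\end{defn}

We have $\varphi_{T_i}(w)=w_i$. If $X$ corresponds to a cluster variable, then $\varphi_X(w)$ is the top degree of its Laurent expansion when $x_i$ has degree $w_i$.

\begin{prop}\label{invariance} Let $w'$ be the tropical mutation of $w$ at $k$, and let $\varphi'_X$ be defined with respect to $\mu_kT$. Then $\varphi'_X(w')=\varphi_X(w)$.
\end{prop}
\begin{proof} Passing from $T$ to $\mu_kT$ mutates the decorated representation underlying $N_X$ \cite[Section 4]{Pla}. Let $F,F'$ be the two $F$-polynomials and $g,g'$ the two indices. By \cite[Lemma 5.2]{DWZ2} there are integers $h,h'$ with
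\[
(1+y_k)^{h}F(y)=(1+y'_k)^{h'}F'(y'),\quad g_k=h-h'=-g'_k,\quad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}h\quad(j\neq k),
\]
where $y'$ is the cluster $\mathcal{X}$-mutation of $y$. The coefficient of $F$ at a vertex of the Newton polytope of $N_X$ is $1$, so $F$ tropicalizes to $f=f_{N_X}$. Tropicalizing the first identity at a general weight, and extending by continuity to $\theta=\theta_w$, gives
\[
f'(\theta_{w'})-f(\theta_w)=h[\theta_k]_+-h'[-\theta_k]_+=h\theta_k+g_k[-\theta_k]_+,\quad\quad \theta_k=\sum_jb_{jk}w_j.
\]
The remaining identities and \eqref{mut} give $\inprod{g'}{w'}-\inprod{g}{w}=-h\theta_k-g_k[-\theta_k]_+$.
\end{proof}

\begin{defn}\label{root} A \textit{root} of an indecomposable rigid object $Y$ is a vector $w\in\mathbb{R}^n$ such that, for some cluster-tilting object $Y_1\oplus\dots\oplus Y_n$ with $Y_1=Y$,
\[
\varphi_{Y_1}(w)=-1\quad\quad\text{and}\quad\quad\varphi_{Y_i}(w)=0\quad\text{for $i\neq 1$.}
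\]
\end{defn}

By Proposition \ref{invariance}, roots are transformed by tropical mutation. Suppose $\bigoplus Y_i$ is reachable. In its own seed $-e_1$ is a root of $Y$. Transporting it to $T$ gives the root with $w_i=\varphi_{T_i}(-e_1)$, computed in the seed $\bigoplus Y_i$. This proves the last sentence of Theorem \ref{main}.

\section{Proof of our Main Result}

In Subsections \ref{existence} and \ref{module} we fix a cluster-tilting object $\bigoplus Y_i$ with $Y_1=Y$, not assumed reachable. We write $g_i$, $M_i$, $N_i$ for $g(Y_i)$, $M_{Y_i}$, $N_{Y_i}$. By Proposition \ref{palu}(1), $\Hom(M_i,N_l)=0$ for all $i,l$.

\subsection{Existence of Roots}\label{existence}

\begin{lem}\label{torsion} Let $t_i\subset N_i$ be the torsion submodules for a torsion pair. Then for all $i,l$,
\begin{equation}\label{star}
\inprod{g_i+Bt_i}{t_l}=\inprod{g_l}{t_i}.
\end{equation}
\end{lem}
\begin{proof} Since $t_l\subset N_l$ we have $\Hom(M_i,t_l)=0$, and since $t_l$ is torsion we have $\Hom(t_l,N_i/t_i)=0$. By \eqref{AR},
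\[
\inprod{g_i}{t_l}=-\hom(t_l,N_i)=-\hom(t_l,t_i).
\]
Moreover $\Ext^1(t_l,t_i)$ embeds in $\Ext^1(t_l,N_i)$, which vanishes by \eqref{AR}. The same holds with $i$ and $l$ exchanged. Therefore
\[
\inprod{Bt_i}{t_l}=\omega(t_l,t_i)=\hom(t_l,t_i)-\hom(t_i,t_l)=\inprod{g_l}{t_i}-\inprod{g_i}{t_l}.\qedhere
\]
\end{proof}

\begin{lem}\label{basis} If vectors $t_1,\dots,t_n\in\mathbb{R}^n$ satisfy \eqref{star}, then the vectors $m_i:=g_i+Bt_i$ form a basis of $\mathbb{R}^n$. If the $t_i$ are integral, the $m_i$ form a basis of $\mathbb{Z}^n$.
\end{lem}
\begin{proof} Let $(c_j)$ be the basis dual to $(g_i)$, and write $Bc_j=\sum_l\beta_{lj}g_l$ with $\beta_{lj}\in\mathbb{Z}$. Put $z_j:=c_j+\sum_l\beta_{lj}t_l$. By \eqref{star} and skew-symmetry,
\[
\inprod{m_i}{z_j}=\delta_{ij}+\inprod{Bt_i}{c_j}+\sum_l\beta_{lj}\inprod{g_l}{t_i}=\delta_{ij}+\inprod{Bt_i}{c_j}+\inprod{Bc_j}{t_i}=\delta_{ij}.\qedhere
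\]
\end{proof}

\begin{prop}\label{onto} The map $\Phi=(\varphi_{Y_1},\dots,\varphi_{Y_n}):\mathbb{R}^n\rightarrow\mathbb{R}^n$ is surjective, and every solution of $\Phi(w)=-e_1$ is a primitive integer vector.
\end{prop}
\begin{proof} Consider the common refinement of the normal fans of the Newton polytopes of the $N_i$. For $\theta$ in the interior of a maximal cone $\sigma$, the dimension vector of $t_\theta N_i$ is a fixed vertex $t_i(\sigma)$. By the two lemmas, the vectors $m_i(\sigma)=g_i+Bt_i(\sigma)$ form a basis of $\mathbb{Z}^n$.

We claim that all these bases have the same orientation. Let $\sigma,\sigma'$ share a facet with normal vector $z$. Each difference $t_i(\sigma')-t_i(\sigma)$ is a multiple of $z$. Substitute $t_i=(1-s)t_i(\sigma)+st_i(\sigma')$ into \eqref{star}. Since $\inprod{Bz}{z}=0$, the resulting equation has degree at most one in $s$. It holds at $s=0$ and $s=1$, hence for all $s$. By Lemma \ref{basis} we obtain a path of bases, which proves the claim.

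The closed cones $\{w\mid\theta_w\in\sigma\}$ cover $\mathbb{R}^n$, and on such a cone $\Phi(w)=(\inprod{m_i(\sigma)}{w})_i$. Thus $\Phi$ is a proper piecewise linear map whose linear pieces all have the same determinant $\pm1$. Its degree is therefore nonzero, so it is surjective. The last assertion follows from unimodularity of the pieces.
\end{proof}

\subsection{The Stable Module of a Root}\label{module}

\begin{lem}\label{lower} Let $X\in\C$, let $\theta$ be a weight, and put $t=t_\theta N_X$. For every $\theta$-semistable module $L$,
\[
\hom(L,s_\theta N_X)\geq-\inprod{g(X)+Bt}{L}.
\]
\end{lem}
\begin{proof} Write $N=N_X$. Since $\Hom(L,N/t)=\Hom(L,s_\theta N)$, we have an exact sequence
\[
0\rightarrow\Hom(L,t)\rightarrow\Hom(L,N)\rightarrow\Hom(L,s_\theta N)\rightarrow\Ext^1(L,t)\rightarrow\Ext^1(L,N).
\]
Together with \eqref{AR} and $\Hom(t,L)=0$, it gives
\begin{align*}
\hom(L,s_\theta N)&\geq\hom(L,N)-\hom(M_X,L)-\hom(L,t)+\ext^1(L,t)\\
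&=-\inprod{g(X)}{L}-\omega(L,t)+\ext^1(t,L).\qedhere
\end{align*}
\end{proof}

\noindent\textit{Proof of parts (1) and (2) of Theorem \ref{main}.} Let $\Phi(w)=-e_1$. We already know that $w$ is primitive and how it mutates. Let $\theta\in w^\perp$ be generic and close to $\theta_w$. Put $t_i=t_\theta N_i$ and $m_i=g_i+Bt_i$. Since $t_i$ also maximizes $\theta_w$,
\begin{equation}\label{pairing}
\inprod{m_i}{w}=\varphi_{Y_i}(w)=-\delta_{i1}.
\end{equation}

\textit{Step 1: $s_\theta N_i=0$ for $i\neq 1$.} By genericity, $s_\theta N_i$ has dimension vector $\kappa_iw$ for some integer $\kappa_i$. Lemma \ref{torsion} applies both to the $t_i$ and to the $\bar t_\theta N_i$, whose dimension vectors are $t_i+\kappa_iw$. Subtracting the two instances of \eqref{star} gives
\[
\kappa_l\inprod{m_i}{w}=\kappa_i\inprod{m_l}{w}.
\]
Taking $l=1$ and using \eqref{pairing} yields $\kappa_i=0$ for $i\neq 1$. In particular, for $i\neq1$ the function $f_{N_i}$ is linear near $\theta$, with gradient $t_i$.

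\textit{Step 2: the exchange relation.} Let $Y\rightarrow U\rightarrow Y^*$ and $Y^*\rightarrow U'\rightarrow Y$ be the exchange triangles. Let $K$ be the image of $M_{Y^*}\rightarrow N_Y$ and $K'$ the image of $M_Y\rightarrow N_{Y^*}$. A submodule of $N_U$ with preimage $A$ and image $A^*$ has dimension vector $A+A^*-K$, and similarly for $U'$. So Lemma \ref{noloops} and Proposition \ref{palu}(4) give, for all weights $\eta$,
\begin{equation}\label{exchange}
f_{N_Y}(\eta)+f_{N_{Y^*}}(\eta)=\max\big(\inprod{\eta}{K}+f_{N_U}(\eta),\ \inprod{\eta}{K'}+f_{N_{U'}}(\eta)\big).
\end{equation}
By Proposition \ref{palu}(1), one of $\Hom(M_{Y^*},N_Y)$ and $\Hom(M_Y,N_{Y^*})$ is zero and the other is a line, spanned by the image of the connecting morphism. So exactly one of $K,K'$ is nonzero.

Suppose $K\neq 0$. As $K\subset N_Y$, we have $\Hom(M_i,K)=0$ for all $i$. As $K$ is a quotient of $M_{Y^*}$, we have $\hom(K,N_i)=\delta_{i1}$. Hence $\inprod{g_i}{K}=-\delta_{i1}$. If instead $K'\neq 0$, the same argument gives $\inprod{g_i}{K'}=\delta_{i1}$. In both cases $c:=K-K'$ satisfies
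\[
\inprod{g_i}{c}=-\delta_{i1}\quad\quad\text{and}\quad\quad g(U)-g(U')=Bc,
\]
where the second equation is Proposition \ref{palu}(3).

\textit{Step 3: the module $Z$.} By Step 1, both arguments of the maximum in \eqref{exchange} are linear near $\theta$. The difference of their gradients is $z:=c+t_\theta N_U-t_\theta N_{U'}$. By \eqref{star},
\[
\inprod{m_i}{z}=\inprod{g_i}{c}+\inprod{Bt_i}{c}+\inprod{g(U)-g(U')}{t_i}=-\delta_{i1}.
\]
The $m_i$ form a basis, so $z=w$ by \eqref{pairing}. Thus near $\theta$ the left side of \eqref{exchange} is a linear function plus $\max(\inprod{\eta}{w},0)$. In other words, the faces of the Newton polytopes of $N_Y$ and $N_{Y^*}$ on which $\theta$ is maximal add up to a translate of the segment $[0,w]$. By genericity these faces are the segments from $t_\theta$ to $\bar t_\theta$. It follows that
\[
Z:=s_\theta N_Y\oplus s_\theta N_{Y^*}
\]
has dimension vector $w$ or $-w$. This completes part (1).

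\textit{Step 4: uniqueness.} Assume $w\geq 0$. The module $Z$ is $\theta$-semistable of primitive dimension vector $w$, so it is $\theta$-stable, and one of its two summands is zero. It is $\theta_w$-semistable, since it is the quotient of two submodules that maximize $\theta_w$. Any $\theta$-semistable module $L$ has dimension vector $kw$ for some $k\geq 0$, and Lemma \ref{lower} and \eqref{pairing} give
\[
\hom(L,s_\theta N_Y)\geq k.
\]
Taking $L=Z$ shows that $Z=s_\theta N_Y$. Since $Z$ is simple among semistable modules, $k$ linearly independent maps $L\rightarrow Z$ define a surjection $L\rightarrow Z^k$. By dimension it is an isomorphism. \qed

\medskip

Lemma \ref{lower} also shows that charges of families of stable modules behave like imaginary roots.

\begin{cor} Let $w\geq 0$ be a nonzero integer vector. Suppose there are generic weights $\theta\in w^\perp$ arbitrarily close to $\theta_w$ which admit infinitely many stable modules. Then all iterated tropical mutations of $w$ are nonnegative.
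\end{cor}
\begin{proof} Otherwise $\varphi_X(w)<0$ for some $X$, by Proposition \ref{invariance}. For $\theta$ close to $\theta_w$, Lemma \ref{lower} shows that every stable module embeds in $s_\theta N_X$. There are only finitely many such modules up to isomorphism.
\end{proof}

\subsection{The Quadratic Inequalities}\label{tits}

\noindent\textit{Proof of part (3) of Theorem \ref{main}.} Let $V$ be the space of representations of $Q$ of dimension vector $w$, and let $H=\prod_i\GL_{w_i}/\mathbb{C}^*$, with Lie algebra $\mathfrak{h}$. Put
\[
D:=\dim V-\dim H=\sum_{i\rightarrow j}w_iw_j-\sum_iw_i^2+1\quad\quad\text{and}\quad\quad\chi(h):=\det(h|_V).
\]
Fix volume forms on $V$ and $\mathfrak{h}$. Let $p$ be an $H$-invariant polynomial on $V$ and $x$ a critical point of $p$ with trivial stabilizer. The Hessian of $p$ at $x$ descends to $V/\mathfrak{h}x$, which inherits a volume form. Let $\Delta(x,p)$ be its determinant there. This is continuous in such pairs $(x,p)$ with $\deg p$ bounded, and
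\[
\Delta(hx,p)=\chi(h)^{-2}\Delta(x,p).
\]

Now let $x$ represent the module $Z$ of part (2). Since $Z$ is nilpotent, the trace of every sufficiently long cycle vanishes to order at least three at $x$. Let $p$ be the trace of $W$ with these long cycles omitted. Then $x$ is a critical point of $p$, and the kernel of the Hessian consists of the first order deformations of $Z$ as a $\Lambda$-module. Since $\Ext^1(Z,Z)=0$, this kernel is $\mathfrak{h}x$. Hence $\Delta(x,p)\neq 0$.

The character $\chi$ corresponds to the weight $-\theta_w$, which is nonnegative on the submodules of $Z$. By King's criterion \cite{King} there are $m\geq 1$ and a polynomial $\sigma$ on $V$ with $\sigma(hy)=\chi(h)^m\sigma(y)$ and $\sigma(x)\neq 0$. The function $P:=\sigma^2\Delta^m$ is then $H$-invariant.

Choose a positive integer $N$ such that all $Nr_a$ are integers, and put $\rho=\sum_{a:i\rightarrow j}r_aw_iw_j$. For $s\in\mathbb{C}^*$ let $A_s\in\GL(V)$ multiply the component of each arrow $a$ by $s^{Nr_a}$. It commutes with $H$ and has determinant $s^{N\rho}$. Define
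\[
x_s:=A_s^{-1}x\quad\quad\text{and}\quad\quad p_s:=s^{-N}\,p\circ A_s.
\]
Then $x_s$ is a critical point of $p_s$, and
\begin{equation}\label{scale}
P(x_s,p_s)=\sigma(x_s)^2\,s^{mN(2\rho-D)}\,\Delta(x,p)^m.
\end{equation}

We claim that this Laurent polynomial in $s$ has no pole at $s=0$. Because $r$ is a fractional cut, $p_s$ is polynomial in $s$. Because $w$ is primitive, we can choose a rational weight $\theta'\in w^\perp$ near $\theta$ for which $Z$ is stable and every semistable point of $V$ is stable. Each $x_s$ has the same subrepresentations as $x$, so it is nilpotent and $\theta'$-stable. The moduli space of $\theta'$-stable points is projective over the affine quotient of $V$ \cite{King}, and the nilpotent representations form its fiber over the origin, which is therefore compact. So there are $s_l\rightarrow 0$ and $h_l\in H$ such that $h_lx_{s_l}$ converges to a stable point. This point has trivial stabilizer and is critical for $p_0$. By invariance and continuity $P(x_{s_l},p_{s_l})$ converges, which proves the claim.

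On the other hand $\sigma(x_s)$ is a nonzero polynomial in $s^{-1}$, so its order at $s=0$ is at most $0$. By \eqref{scale} we must have $2\rho\geq D$, which is the inequality $q_r(w)\geq 1$. \qed

\subsection{Linking Rigid Objects}\label{chains}

If a root $w$ of $Y$ satisfies $w\leq0$, then $\varphi_Y(w)=-1$ and $\varphi_{T_k}(w)=w_k<0$ for some $k$. So part (4) of Theorem \ref{main} is a special case of the following statement.

\begin{prop}\label{linked} Let $R_0,R_1$ be rigid objects and $w\in\mathbb{Z}^n$. If $\varphi_{R_0}(w)<0$ and $\varphi_{R_1}(w)<0$, then $R_0$ and $R_1$ are linked.
\end{prop}
\begin{proof} After replacing $w$ by a positive multiple, Theorem \ref{fei} provides an object $E$ of index $\theta_w$ with $\hom(M_E,N_{R_j})=f_{N_{R_j}}(\theta_w)$ for $j=0,1$. Consider four functions on objects:
\[
\ell(X)=\inprod{g(X)}{w}+\hom(M_E,N_X),\quad\quad \iota_j(X)=\dim\Ext^1_\C(X,R_j)\quad(j=0,1),\quad\quad b(X)=\dim N_X.
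\]
By the choice of $E$ we have $\ell(R_j)=\varphi_{R_j}(w)<0$.

\textit{Subadditivity.} Let $X'\rightarrow X\rightarrow X''$ be a triangle and $K=\ker(N_{X'}\rightarrow N_X)$. Clearly $\iota_j(X)\leq\iota_j(X')+\iota_j(X'')$ and $b(X)\leq b(X')+b(X'')-\dim K$. The snake lemma, applied to \eqref{four} for $E$ and the inclusion $K\subset N_{X'}$, gives
\[
\hom(M_E,N_{X'}/K)\leq\hom(M_E,N_{X'})-\inprod{\theta_w}{K}.
\]
Since $N_{X'}/K$ is the kernel of $N_X\rightarrow N_{X''}$, and $\inprod{BK}{w}=\inprod{\theta_w}{K}$, Proposition \ref{palu}(3) gives $\ell(X)\leq\ell(X')+\ell(X'')$.

\textit{Passing to indices.} By \eqref{AR} and Proposition \ref{palu}(1), each of the four functions has the form $h(X)=\lambda(g(X))+\hom(M_X,L)$, with $\lambda$ an integral linear function and $L$ a fixed module. Put $\bar h=\lambda+f_L$. This is a convex, rational, piecewise linear function of the weight. By Theorem \ref{fei} we have $h(X)\geq\bar h(g(X))$, and for each rational weight $v$ there is an object $X_v$ of index $k_vv$, with $k_v>0$, at which all four inequalities are equalities. In particular $\bar\iota_0$, $\bar\iota_1$, and $\bar b$ are nonnegative.

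The polyhedron $\Pi=\{\bar\ell\leq-1\}$ is nonempty. Subdivide it into finitely many pointed rational polyhedra on which the four functions are linear, and let $\mathcal{V}$ be the finite set of their vertices. For $s\in[0,1]$ and a fixed $\epsilon>0$ put
\[
h_s:=(1-s)\iota_0+s\iota_1+\epsilon b.
\]
The corresponding function $\bar h_s$ attains its minimum $\mu_s$ over $\Pi$ on a nonempty subset $\mathcal{V}_s\subset\mathcal{V}$.

\textit{Minimizers are compatible.} Let $v,v'\in\mathcal{V}_s$, possibly equal. We claim $\Ext^1_\C(X_v,X_{v'})=0$. If not, by Proposition \ref{palu}(1) we may assume that there is a nonzero map $M_{X_{v'}}\rightarrow N_{X_v}$. Lift it to $\C$ and complete it to a triangle $X_v\rightarrow X\rightarrow X_{v'}$, for which $K\neq 0$. With $k=k_v+k_{v'}$, subadditivity gives
\[
\ell(X)\leq-k\quad\quad\text{and}\quad\quad h_s(X)<k\mu_s.
\]
Then $g(X)/k$ is a point of $\Pi$ at which $\bar h_s<\mu_s$, a contradiction. In particular $X_v$ is rigid, and it is nonzero because $\ell(X_v)<0$.

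\textit{The chain.} The finitely many closed sets $\{s\mid v\in\mathcal{V}_s\}$ cover the connected interval $[0,1]$. By the claim, $X_v$ is therefore linked to $X_{v'}$ whenever $v\in\mathcal{V}_0$ and $v'\in\mathcal{V}_1$. Finally, $\bar\iota_0$ vanishes at a multiple of $g(R_0)$ lying in $\Pi$, hence at some point of $\mathcal{V}$. As $\mathcal{V}$ is finite, for small $\epsilon$ every $v\in\mathcal{V}_0$ has $\bar\iota_0(v)=0$, that is, $\Ext^1_\C(X_v,R_0)=0$. The same argument applies at $s=1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proof of Reachability}\label{descent}

\noindent\textit{Proof of Theorem \ref{criterion}.} We use induction on $n$, the case $n=0$ being trivial. Call an indecomposable object reachable if it is a summand of a reachable cluster-tilting object. The hypothesis passes to minors. So by induction and the last paragraph of Subsection \ref{category}, every cluster-tilting object that contains a reachable indecomposable is reachable. Consequently, if a rigid object is linked to a reachable indecomposable, then all of its indecomposable summands are reachable.

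Let $Y$ be an indecomposable rigid object with root $w$. If all iterated tropical mutations of $w$ were nonnegative, then $w$ would be trapped, by parts (1) and (3) of Theorem \ref{main}. So by part (1), $Y$ has a nonpositive root with respect to some reachable cluster-tilting object. By part (4), $Y$ is linked to a reachable indecomposable, and hence is reachable. Every cluster-tilting object therefore contains a reachable indecomposable. \qed

\medskip

The next lemma plays the role of the fact that the Tits form is nonpositive on Kac's fundamental region.

\begin{lem}\label{fundamental} Suppose that any two vertices of a quiver are joined by $0$, $1$, or at least $4$ arrows, and that no two single arrows share a vertex. Let $w\geq 0$ be an integer vector with $w'_k\geq w_k$ for all $k$ in \eqref{mut}. Then $q_r(w)\leq 0$ for some fractional cut $r$.
\end{lem}
\begin{proof} Putting $r_a=1$ on arrows that meet a vertex outside the support of $w$, we may assume that all $w_i>0$. Give the arrow $a:i\rightarrow j$ the capacity $\gamma_a=w_iw_j$, and choose a fractional cut $r$ minimizing $\rho=\sum r_a\gamma_a$. By linear programming duality we can give the simple oriented cycles nonnegative masses, with total mass $\rho$, such that the cycles through each arrow $a$ have total mass at most $\gamma_a$. Give $a$ itself the unused part of its capacity as mass.

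Call these cycles and arrows \textit{pieces}. Let the \textit{value} of an arrow be $1$, and that of a cycle of length $k$ be $k-2$. Then
\begin{equation}\label{value}
\sum_{\text{pieces}}\text{mass}\cdot\text{value}=\sum_a\gamma_a-2\rho=\sum_iw_i^2-q_r(w).
\end{equation}

For each vertex $i$ let $A_i$ be its set of incoming arrows or its set of outgoing arrows, whichever has the larger total capacity, and call that capacity $C_i$. The pieces meeting $A_i$ have total mass $C_i$. Put $\xi_i=w_i^2/C_i$. The hypothesis on $w$ says that $\xi_i\leq 1/2$. If $i$ and $j$ are joined by at least $4$ arrows, then $C_i,C_j\geq 4w_iw_j$, so $\xi_i\xi_j\leq 1/16$.

For each single arrow, mark one endpoint $i$ at which $w$ is largest. The pieces containing this arrow have total mass at most $w_i^2\leq C_i/2$. Now let each vertex $i$ \textit{charge} every piece meeting $A_i$ the following amount per unit of mass:
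\[
\begin{cases}\xi_i&\text{if $i$ is unmarked;}\\ \frac23\xi_i&\text{if $i$ is marked and the piece contains the single arrow at $i$;}\\ \frac43\xi_i&\text{otherwise.}\end{cases}
\]
Each vertex collects at least $\xi_iC_i=w_i^2$. By \eqref{value}, it suffices to show that no piece is charged more than its value.

The two endpoints of any arrow of a piece together charge it at most $5/6$. For a single arrow the bound is $\frac13+\frac12$. For any other arrow, $\xi_i,\xi_j\leq1/2$ and $\xi_i\xi_j\leq 1/16$ imply $\xi_i+\xi_j\leq 5/8$, and the bound is $\frac43\cdot\frac58$. This settles the arrows, and also the cycles of length $k\geq 4$, which are charged at most $5k/12\leq k-2$.

Consider a triangle without single arrows, and let $\xi$ be the largest of its three numbers $\xi_i$. If $\xi\leq 1/4$, their sum is at most $3/4$. Otherwise it is at most $\xi+1/(8\xi)$, which is at most $3/4$ on $[1/4,1/2]$. So the triangle is charged at most $\frac43\cdot\frac34=1$.

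Finally consider a triangle with a single arrow, necessarily just one. Let $\xi$ be the larger of the numbers $\xi_i$ at the endpoints of this arrow. The triangle is charged at most
\[
\tfrac53\xi+\tfrac43\min\big(\tfrac12,\tfrac1{16\xi}\big).
\]
This function increases on $[0,1/8]$ and is convex on $[1/8,1/2]$. It equals $7/8$ at $\xi=1/8$ and $1$ at $\xi=1/2$, so it never exceeds $1$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{reach}.} The hypothesis passes to minors. Suppose a minor carries a trapped vector. Among its iterated tropical mutations choose one with the smallest sum of coordinates. It satisfies the hypothesis of Lemma \ref{fundamental}, which contradicts $q_r\geq 1$. So Theorem \ref{criterion} applies. \qed

\medskip

\noindent\textit{Proof of Corollary \ref{cells}.} Use the quiver of Subsection \ref{bruhat}, and group its vertices into blocks according to their letters. Each block has at most two vertices. The exchange matrix satisfies
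\[
b_{ij}\equiv 0\pmod d\quad\text{for $i,j$ in different blocks,}\quad\quad b_{ij}\equiv\pm1\pmod{d^2}\quad\text{for $i\neq j$ in the same block.}
\]
Mutation at $k$ changes signs in row and column $k$, and changes any other entry $b_{ij}$ by $0$ or $\pm b_{ik}b_{kj}$. If $i,j$ lie in different blocks, at least one of the two factors is divisible by $d$. If $\{i,j\}$ is a block, both are. So the congruences hold throughout the mutation class. As $d\geq 4$, they imply the hypothesis of Theorem \ref{reach}. The statement about $\C_v$ follows because the mutation graph depends only on $\Lambda$. \qed

\begin{rmk}\label{limits} Two phenomena prevent this argument from proving the full conjecture.

First, a root need not decrease under any one mutation. On the quiver $1\rightrightarrows 2\rightarrow 3\rightarrow 1$, the vector $(N,N,1)$ with $N\geq 2$ is a local minimum of the sum of coordinates. Yet the mutations at $3$, $1$, $2$ send it to $(N-1,-1,N-1)$. By sign-coherence it is not a root, but it shows that local minimality together with the inequalities $q_r\geq1$ does not detect the behavior under longer sequences, so a general descent has to use such sequences.

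Second, the criterion of Theorem \ref{criterion} is not necessary. The torus with one boundary marked point has the quiver with arrows $1\rightrightarrows 2$, $2\rightarrow 3\rightarrow 1$, $2\rightarrow 4\rightarrow 1$, and $3\rightarrow 4$. Reachability is known there, since all triangulations are connected by flips, but $(1,1,1,1)$ is trapped. To prove the conjecture along these lines one must show that a trapped vector on a quiver with $T[1]$ reachable is never a root.
\end{rmk}

\end{document}
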